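\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{On Degenerate Symmetric Systems of Stochastic Evolution Equations Driven by L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

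\begin{document}
\maketitle

\begin{abstract}
We prove that linear symmetric hyperbolic and degenerate parabolic systems with matrix-valued gradient noise are well posed in the Sobolev scale. The coefficients are non-random and smooth in space, the noise matrices need not commute, and the noise may jump. The energy inequality in $H^\alpha$, on which the existing theory rests, can fail for such systems. We replace it by a bound on the Schatten norms of the covariance operator of the solution and obtain $\E|u_t|^2_{\alpha-\eps}\le Ne^{N/\eps}|u_0|_\alpha^2$ for all $\eps\in(0,1]$. Examples show that the loss of derivatives cannot be removed even if the $L^2$-norm is conserved, that the constant is optimal up to a logarithm in the exponent, and that the loss can be infinite if the coefficients are only adapted.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $T>0$ and a filtered probability space satisfying the usual conditions. Suppose that it carries independent Wiener processes $w^k$, $k\ge1$, and a Poisson martingale measure $\tilde\eta(dt,dz)$ with intensity $\pi(dz)dt$ on $Z=\{z\in\R^{d_0}:0<|z|\le1\}$. In a scale of Hilbert spaces $(H^\alpha)_{\alpha\in\R}$ we study the equation
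\begin{equation}\label{eq:main}
\begin{aligned}
du_t&=(\cL_tu_t+\cJ_tu_t+f_t)\,dt+(\cM^k_tu_t+g^k_t)\,dw^k_t\\
&\quad+\int_Z\big((e^{\cB_{t,z}}-I)u_{t-}+h_t(z)\big)\,\tilde\eta(dt,dz),\qquad u_0=\varphi .
\end{aligned}
\end{equation}
Here $\cL_t$ has order two, $\cM^k_t$ and $\cB_{t,z}=z_l\cB^l_t$ have order one, and
\[
\cJ_t=\int_Z(e^{\cB_{t,z}}-I-\cB_{t,z})\,\pi(dz),
\]
so that the jumps are of Marcus type. Repeated indices are summed.

By the theorem of J.-M. Leahy and R. Mikulevi\v{c}ius \cite{LM15}, a degenerate equation of this kind is solvable in $H^\alpha$ if an energy inequality holds both in $H^0$ and in $H^\alpha$. In the absence of jumps, the inequality is
\begin{equation}\label{eq:energy}
2(\cL_tv,v)_\alpha+\sum_k|\cM^k_tv|_\alpha^2\le K|v|_\alpha^2 .
\end{equation}
To see what this demands, consider $du=\cM u\circ dw$ and write $\cM=P+V$, with $P$ skew and $V$ symmetric in $H^\alpha$. The left side of \eqref{eq:energy} is then $2|Vv|_\alpha^2+([V,P]v,v)_\alpha$. The deterministic equation $\dot u=\cM u$ only needs $V$ to be bounded, while \eqref{eq:energy} also needs a bound on $[V,P]$. For a differential operator with scalar leading coefficients, this commutator has order zero. For matrix coefficients it generally has order one and no sign. In this paper we remove the condition on the commutator, and we determine the price of doing so.

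The deterministic theory goes back to K.O. Friedrichs \cite{Fr54} for symmetric hyperbolic systems and to O.A. Oleinik and E.V. Radkevich \cite{OR71} for degenerate parabolic equations. Degenerate SPDEs were treated by N.V. Krylov and B.L. Rozovski\u{\i} \cite{KR82,Ro90}. Their results were extended to systems by M. Gerencs\'er, I. Gy\"ongy and Krylov \cite{GGK15}, and to equations with jumps in \cite{LM15} and by Gy\"ongy and S. Wu \cite{GW21}. In all of these works the coefficients of the gradient noise are scalar. Matrix coefficients have been studied under strict parabolicity \cite{MR01,DLZ20}, and non-scalar noise operators under commutation assumptions \cite{DIT82}. The energy method was applied to stochastic hyperbolic equations by A. Aboulalaa \cite{Ab17}. In the theory of quantum Markov semigroups, \eqref{eq:energy} corresponds to the conservativity criterion of A.M. Chebotarev and F. Fagnola \cite{CF98}.

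The basic example left open by this theory is the stochastic Friedrichs system
\begin{equation}\label{eq:fried}
du=(b^i\partial_iu+cu)\,dt+(\sigma^{ik}\partial_iu+\upsilon^ku)\circ dw^k\quad\text{on }\R^{d_1},
\end{equation}
where $b^i(t,x)$ and $\sigma^{ik}(t,x)$ are symmetric matrices and $c$ and $\upsilon^k$ are arbitrary. It includes acoustic, Maxwell and Dirac systems whose leading coefficients are white noise in time. We know of no earlier theorem giving uniqueness or smoothness of solutions of \eqref{eq:fried} in this generality. Theorem \ref{thm:sys} gives both, also for degenerate parabolic systems with jumps, together with the estimate
\[
\sup_{t\le T}\E|u_t|_{\alpha-\eps}^2\le Ne^{N/\eps}|\varphi|_\alpha^2,\qquad \alpha\in\R,\quad 0<\eps\le1 .
\]
Theorem \ref{thm:sharp} shows that one cannot take $\eps=0$, even for a system that conserves the $L^2$-norm. Hence no version of \eqref{eq:energy} in an equivalent norm can cover \eqref{eq:fried}. It also shows that the result fails for adapted coefficients, which are allowed in the scalar theory. Our theorems therefore complement those of \cite{LM15} and do not contain them.

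The proof uses the covariance operator $Q_t=\E[u_t\otimes u_t]$, which solves an equation of Lindblad type \cite{Li76} when the coefficients are non-random. The energy method estimates $\tr Q_t$. We estimate $\tr Q_t^p$ for $p>1$. This produces a dissipation term, absent at $p=1$, which absorbs commutators of the noise operators with bounded operators. The device is borrowed from the $L^p$ arguments of J. Nash \cite{Na58} and E.B. Davies \cite{Da87} for heat kernels; non-commutative $L^p$ energy forms appear in \cite{OZ99}.

Section \ref{sec:abs} treats \eqref{eq:main} in an abstract scale. Section \ref{sec:sys} treats systems on $\R^{d_1}$ and contains the examples.

\section{Degenerate linear stochastic evolution equations}\label{sec:abs}

\subsection{Basic notation and definitions}

Let $H^0$ be a real separable Hilbert space and $\Lambda\ge I$ a self-adjoint operator in it. The space $H^\alpha$ has the inner product $(u,v)_\alpha=(\Lambda^\alpha u,\Lambda^\alpha v)_0$ and norm $|\cdot|_\alpha$, and $H^\infty=\bigcap_\alpha H^\alpha$. Adjoints $A^*$, traces, the operator norm $\|A\|$ and the Schatten norms $\|A\|_{(p)}=(\tr|A|^p)^{1/p}$ refer to $H^0$. We write $(u\otimes v)x=(v,x)_0u$. The letter $N$ denotes constants that do not depend on the data, on $p$ or on $\eps$.

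An operator $A$ on $H^\infty$ has \emph{order $m$ and size $c$} if $|Av|_\beta\le K_\beta c|v|_{\beta+m}$ for all $\beta\in\R$, with constants $K_\beta$ independent of any parameters on which $A$ depends. If no size is mentioned, then $c=1$. The adjoint has the same order and size. All operators in this section are non-random and strongly Borel measurable in $t$.

The initial value $\varphi$ is $\mathcal F_0$-measurable, and $f,g,h$ are predictable. We put
\[
\cK_\alpha=\E|\varphi|_\alpha^2+\E\int_0^T\Big(|f_t|_\alpha^2+\sum_k|g^k_t|_{\alpha+1}^2+\int_Z|h_t(z)|_{\alpha+1}^2\,\pi(dz)\Big)dt .
\]

\begin{definition}
An adapted process $u$ is a \emph{solution} of \eqref{eq:main} if, for some $\beta\in\R$, it is c\`adl\`ag in $H^{\beta-2}$, satisfies $\E\int_0^T|u_t|_\beta^2dt<\infty$, and satisfies the integral form of \eqref{eq:main} in $H^{\beta-2}$.
\end{definition}

\subsection{Main results}

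\begin{assumption}\label{as:growth}
\begin{enumerate}[(i)]
\item $\cL_t$ has order $2$, and $\cM_t^k$ has order $1$ and size $c_k$, where $\sum_kc_k^2\le1$.
\item $\cB^l_t$ has order $1$, and $|(\cB^l_tv,v)_\beta|\le K_\beta|v|_\beta^2$ for all $\beta\in\R$ and $v\in H^\infty$.
\item $\int_Z|z|^2\pi(dz)<\infty$ and $\pi=\pi^1+\pi^2+\pi^3$, where the measure $\pi^1$ is symmetric, $\int_Z|z|\,\pi^3(dz)<\infty$, and, for a constant $K$ and all Borel $F\ge0$,
\begin{equation}\label{eq:dil}
\int_0^1\!\!\int_ZF(sz)\,\pi^2(dz)\,ds\le K\int_ZF(z)\,\pi^2(dz).
\end{equation}
\end{enumerate}
\end{assumption}

Condition \eqref{eq:dil} holds with $K=1$ if $\pi^2$ has along each ray a density $k(r)/r$ with $k$ non-increasing. This covers the small jumps of all self-decomposable L\'evy processes, and in particular of all stable ones.

It is a classical consequence of (ii), obtained by vanishing viscosity, that $\cB_{t,z}$ generates a strongly continuous group on each $H^\beta$, with norm at most $e^{N|s||z|}$ at time $s$. Thus $e^{\cB_{t,z}}-I$ has order $1$ and size $|z|$, and $\cJ_t$ has order $2$.

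\begin{assumption}[$\alpha$]\label{as:sym}
There are a constant $K$, signs $\varsigma_k\in\{1,-1\}$, and bounded operators $U^k_t$ with $(U^k_t)^*=-\varsigma_kU^k_t$, such that the following holds. Put
\[
M^k_t=\Lambda^\alpha\cM^k_t\Lambda^{-\alpha},\qquad P^k_t=\tfrac12\big(M^k_t+\varsigma_k(M^k_t)^*\big),\qquad V^k_t=M^k_t-P^k_t .
\]
Then $\|V^k_t\|+\|U^k_t\|\le Kc_k$, and for all $v\in H^\infty$,
\begin{equation}\label{eq:weak}
2(\Lambda^\alpha\cL_t\Lambda^{-\alpha}v,v)_0+\sum_k|(P^k_t+U^k_t)v|_0^2\le K|v|_0^2 .
\end{equation}
\end{assumption}

\begin{remark}\label{rem:strat}
For $U^k=V^k$, \eqref{eq:weak} is \eqref{eq:energy}. The freedom to choose $U^k$ is what is new. Suppose that $\cL=\cA+\frac12\sum_k(\cM^k)^2$, with $(\cA v,v)_\alpha\le K|v|_\alpha^2$ and $|(\cM^kv,v)_\alpha|\le Kc_k|v|_\alpha^2$. Then Assumption \ref{as:sym}$(\alpha)$ holds with $\varsigma_k=-1$ and $U^k=0$, because $((M^k)^2v,v)_0=|V^kv|_0^2-|P^kv|_0^2$. For a Stratonovich equation, therefore, we only ask that each operator satisfy its own deterministic energy estimate.
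\end{remark}

\begin{theorem}\label{thm:abs}
Let Assumption \ref{as:growth} hold, and let Assumption \ref{as:sym}$(\beta)$ hold for every $\beta\in\R$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:main} has at most one solution.
\item Suppose that $\tr\Lambda^{-\ell}<\infty$ for some $\ell>0$. If $\alpha\in\R$ and $\cK_\alpha<\infty$, then there is a solution $u$. It is c\`adl\`ag in $H^{\alpha'}$ for every $\alpha'<\alpha-1$, and
\begin{equation}\label{eq:est}
\sup_{t\le T}\E|u_t|^2_{\alpha-\eps}\le Ne^{N/\eps}\cK_\alpha,\qquad0<\eps\le1 .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:abs}}

Let $p\in(1,2]$ and $q=p-1$. For $r,s\ge0$, define
\[
D(r,s)=\frac qp\,r^p+\frac1p\,s^p-r^qs .
\]

\begin{lemma}\label{lem:scalar}
With $m=\max(r,s)$, we have $0\le D(r,s)\le r^p+s^p$ and
\[
(r^p-s^p)^2\le\frac8q\,m^pD(r,s),\qquad s(r^q-s^q)^2\le\frac2q\,m^qD(r,s).
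\]
\end{lemma}

\begin{proof}
We may assume that $m>0$. By Taylor's formula, and because $q\le1$,
\[
D(r,s)=\int_r^s(s-x)\,qx^{q-1}dx\ge\frac q2\,m^{q-1}(r-s)^2 .
\]
Now use $|r^p-s^p|\le2m^q|r-s|$ and $|r^q-s^q|\le m^{q-1}|r-s|$. The upper bound for $D$ is obvious.
\end{proof}

The next lemma replaces the energy estimate. It does not use the condition on $\tr\Lambda^{-\ell}$.

\begin{lemma}\label{lem:key}
Let Assumptions \ref{as:growth} and \ref{as:sym}$(0)$ hold, and let $\cK_0<\infty$. Let $v$ be a solution of \eqref{eq:main} with $\E\int_0^T|v_t|_2^2dt<\infty$, and put $Q_t=\E[v_t\otimes v_t]$. Then
\[
\|Q_t\|_{(p)}\le e^{N/(p-1)}\cK_0,\qquad t\le T,\quad 1<p\le2,
\]
where $N$ depends only on $T$, $\pi$ and the constants in the assumptions.
\end{lemma}

\begin{proof}
Throughout the proof, $(\cdot,\cdot)$ is the inner product of $H^0$, and $R_z=e^{\cB_{t,z}}-I$.

\emph{Step 1: the derivative of $\Sigma_t=\tr Q_t^p$.}
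The drift and the stochastic integrands of $v$ are square integrable in $H^0$. By It\^o's product rule, $Q_t$ is absolutely continuous in the trace norm. For almost every $t$ and every bounded symmetric $G$,
\begin{equation}\label{eq:Qdot}
\begin{aligned}
\tr(G\dot Q)&=2\E(Gv,\cL v+\cJ v+f)+\sum_k\E\big(G(\cM^kv+g^k),\cM^kv+g^k\big)\\
&\quad+\int_Z\E\big(G(R_zv+h),R_zv+h\big)\,\pi(dz).
\end{aligned}
\end{equation}
For non-negative trace-class operators $Q$ and $\bar Q$, the inequalities of H\"older and Young give
\[
p\tr\big(Q^q(\bar Q-Q)\big)\le\tr\bar Q^p-\tr Q^p\le p\tr\big(\bar Q^q(\bar Q-Q)\big).
\]
Since $t\mapsto Q_t^q$ is norm continuous, $\Sigma$ is absolutely continuous and $\dot\Sigma=p\tr(Q^q\dot Q)$ almost everywhere. We fix a time at which this holds and $\E|v|_2^2<\infty$, and we estimate \eqref{eq:Qdot} with $G=Q^q$.

\emph{Step 2: the dissipation.}
Let $(e_j)$ be an orthonormal basis of $H^0$ with $Qe_j=r_je_j$, and let $v_j=(v,e_j)$. Then $\E v_iv_j=r_j\delta_{ij}$. If $r_j>0$, then $e_j=r_j^{-1}\E[v_jv]\in H^2$. The orthogonal expansion $v=\sum_{r_j>0}v_je_j$ converges in $L^2(\Omega;H^2)$, and $\sum_{r_j>0}r_j|e_j|_2^2=\E|v|_2^2$.

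For an operator $R$ of order $1$, let $R_{ij}=(Re_j,e_i)$ if $r_j>0$, and $R_{ij}=(e_j,R^*e_i)$ if $r_i>0$. Entries with $r_i=r_j=0$ always carry zero weight below. We have $\sum_{i,j}(r_i+r_j)R_{ij}^2<\infty$, so all the following sums converge absolutely. Put
\[
\tau(A)=\sum_{r_j>0}r_j^p(Ae_j,e_j),\qquad \cD(R)=\sum_{i,j}D(r_i,r_j)R_{ij}^2\ge0,
\]
where products of operators inside $\tau$ are read as quadratic forms. Since the operators are non-random, $\E(Q^qv,Av)=\tau(A)$ and
\begin{equation}\label{eq:id}
\E(Q^qRv,Rv)=\sum_{i,j}r_i^qr_jR_{ij}^2=\frac qp\,\tau(RR^*)+\frac1p\,\tau(R^*R)-\cD(R).
\end{equation}
If $B$ is bounded on $H^0$, then $|\tau(B)|\le\|B\|\Sigma$ and $\sum_{i,j}(r_i^p+r_j^p)B_{ji}^2\le2\|B\|^2\Sigma$. Lemma \ref{lem:scalar} and the Cauchy--Schwarz inequality therefore give the commutator bound
\begin{equation}\label{eq:comm}
|\tau([R,B])|=\Big|\sum_{i,j}(r_i^p-r_j^p)R_{ij}B_{ji}\Big|\le4\|B\|\big(q^{-1}\Sigma\,\cD(R)\big)^{1/2}.
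\end{equation}

\emph{Step 3: the Wiener part.}
Fix $k$ and omit it. Since $\cM=P+V$ and $\cM^*=\varsigma(P-V)$,
\begin{gather*}
\cM^*\cM=\varsigma(P^2-V^2+[P,V]),\qquad \cM\cM^*=\varsigma(P^2-V^2-[P,V]),\\
(P+U)^*(P+U)=\varsigma(P^2-U^2+[P,U]).
\end{gather*}
With $B=\frac{1-q}pV-U$, it follows that
\[
\frac qp\,\cM\cM^*+\frac1p\,\cM^*\cM-(P+U)^*(P+U)=\varsigma\big([\cM,B]-[V,B]+U^2-V^2\big).
\]
Apply \eqref{eq:weak} to each $e_j$ with $r_j>0$, and then use \eqref{eq:id}, \eqref{eq:comm} and Young's inequality. This yields
\begin{equation}\label{eq:W}
2\tau(\cL)+\sum_k\E(Q^q\cM^kv,\cM^kv)\le\frac Nq\,\Sigma-\frac12\sum_k\cD(\cM^k).
\end{equation}

\emph{Step 4: the jump part.}
For fixed $z$, write $S_s=e^{s\cB_{t,z}}$, $S=S_1$ and $Y=\frac12(\cB_{t,z}+\cB_{t,z}^*)$. Then $\|Y\|\le N|z|$. As $D(r,r)=0$, we have $\cD(S)=\cD(R_z)$, and this is $\pi$-integrable. The terms of \eqref{eq:Qdot} that involve the jumps and not $h$ add up to $\int_ZX(z)\pi(dz)$, where by \eqref{eq:id}
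\begin{align*}
X(z)&=\E(Q^qSv,Sv)-\Sigma-2\tau(Y)\\
&=\frac qp\,\tau(SS^*-I)+\frac1p\,\tau(S^*S-I)-2\tau(Y)-\cD(R_z).
\end{align*}
Differentiating in $s$ gives
\[
S^*S-I=2\int_0^1S_s^*YS_s\,ds,\qquad SS^*-I=2\int_0^1S_sYS_s^*\,ds,
\]
and in the same way $\|S_s^*-S_{-s}\|\le N|z|$ for $|s|\le1$. Put $Y_\pm=\int_0^1S_{\mp s}YS_{\pm s}\,ds$. Then
\begin{equation}\label{eq:X}
X(z)\le\frac2p\,\tau(Y_+-Y)+\frac{2q}p\,\tau(Y_--Y)-\cD(R_z)+N|z|^2\Sigma .
\end{equation}
We treat the three parts of $\pi$ separately.

For $\pi^3$, \eqref{eq:X} gives $X(z)\le N|z|\Sigma-\cD(R_z)$.

For $\pi^2$, note that
\[
Y_+-Y=\int_0^1[S_{-s}Y,S_s]\,ds,\qquad Y_--Y=\int_0^1[S_s,YS_{-s}]\,ds .
\]
By \eqref{eq:comm}, the first two terms on the right of \eqref{eq:X} are at most
\[
N|z|\int_0^1\big(q^{-1}\Sigma\,\cD(R_{sz})\big)^{1/2}ds\le\frac1{2K}\int_0^1\cD(R_{sz})\,ds+\frac Nq|z|^2\Sigma .
\]
We integrate this and use \eqref{eq:dil} with $F(z)=\cD(R_z)$.

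For $\pi^1$, add the inequalities \eqref{eq:X} for $z$ and $-z$. The change $z\mapsto-z$ sends $Y$ to $-Y$ and $Y_\pm$ to $-Y_\mp$. The terms containing $\tau$ thus add up to $\frac{2(1-q)}p\tau(Y_+-Y_-)$. Since $Y_-=SY_+S^{-1}$, we have $Y_+-Y_-=[Y_+S^{-1},S]$. By \eqref{eq:comm}, their sum is at most $\cD(R_z)+Nq^{-1}|z|^2\Sigma$.

Combining the three cases, we get
\begin{equation}\label{eq:J}
\int_ZX(z)\,\pi(dz)\le\frac Nq\,\Sigma-\frac12\int_Z\cD(R_z)\,\pi(dz).
\end{equation}

\emph{Step 5: the free terms.}
Let $(R,\gamma)$ be one of the pairs $(\cM^k,g^k)$ and $(R_z,h(z))$. Put $\gamma_{ij}=\E[(\gamma,e_i)v_j]$. Bessel's inequality in $L^2(\Omega)$ gives $\sum_i\sum_{r_j>0}\gamma_{ij}^2/r_j\le\E|\gamma|_0^2$. Moreover,
\[
\E(Q^qRv,\gamma)=\E(Q^qv,R^*\gamma)+\sum_i\sum_{r_j>0}(r_i^q-r_j^q)R_{ij}\gamma_{ij}.
\]
By the last inequality of Lemma \ref{lem:scalar}, twice the double sum is at most
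\[
\tfrac12\cD(R)+4q^{-1}\|Q\|^q\,\E|\gamma|_0^2 .
\]
The terms $\frac12\cD(R)$ are cancelled by \eqref{eq:W} and \eqref{eq:J}. Also $\E(Q^q\gamma,\gamma)\le\|Q\|^q\E|\gamma|_0^2$. What remains of \eqref{eq:Qdot} is
\[
2\E(Q^qv,\tilde f)\le\Sigma+\|Q\|^q\,\E|\tilde f|_0^2,\qquad
\tilde f=f+\sum_k(\cM^k)^*g^k+\int_ZR_z^*h(z)\,\pi(dz).
\]
Let $F_t$ be the expectation of the integrand in the definition of $\cK_0$. Then $\E|\tilde f|_0^2\le NF_t$. Since $\|Q\|\le\Sigma^{1/p}$, we have proved that
\[
\dot\Sigma\le\frac Nq\big(\Sigma+\Sigma^{q/p}F_t\big).
\]
Finally, $\Sigma_0^{1/p}\le\tr Q_0=\E|\varphi|_0^2$. Apply Gronwall's lemma to $(\Sigma+\delta)^{1/p}$, let $\delta\downarrow0$, and use $N/q\le e^{N/q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
(i) The difference $u$ of two solutions is square integrable in some $H^\beta$. The process $\Lambda^{\beta-2}u$ solves the equation with conjugated operators and zero data. Lemma \ref{lem:key} applies to it and shows that its covariance vanishes.

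(ii) Suppose first that $\cK_\beta<\infty$ for all $\beta$. For $\delta\in(0,1]$, replace $\cL$ by $\cL-\delta\Lambda^2$. Assumption \ref{as:sym}$(\beta)$ gives
\[
2(\cL v,v)_\beta+\sum_k|\cM^kv|_\beta^2\le N|v|_{\beta+1}|v|_\beta .
\]
With $\cB=\cB_{t,z}$ and $Y$ the symmetric part of $\cB$ in $H^\beta$, we also have
\begin{align*}
2\big((e^{\cB}-I-\cB)v,v\big)_\beta+|(e^{\cB}-I)v|_\beta^2
&=2\int_0^1\big((Ye^{s\cB}v,e^{s\cB}v)_\beta-(Yv,v)_\beta\big)ds\\
&\le N|z|^2|v|_{\beta+1}|v|_\beta .
\end{align*}
Hence the modified equation has bounded operators and is strictly coercive in each triple $(H^{\beta+1},H^\beta,H^{\beta-1})$. By \cite[Theorems 2.9 and 2.10]{Gy82}, such an equation has a unique solution that is c\`adl\`ag in $H^\beta$ and square integrable in $H^{\beta+1}$. By uniqueness, this solution $u^\delta$ does not depend on $\beta$.

We claim that, for every $\alpha$, with $N$ independent of $\delta\in[0,1]$,
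\begin{equation}\label{eq:claim}
\text{\eqref{eq:est} holds for each solution of the modified equation in }\textstyle\bigcap_\beta L^2(\Omega\times[0,T];H^\beta).
\end{equation}
Our assumptions hold for $\cL-\delta\Lambda^2$ uniformly in $\delta$. We may take $\ell\ge4$. Define $p\in(1,2]$ by $p'=p/(p-1)=\ell/(2\eps)$, and let $Q_t$ be the covariance of $\Lambda^\alpha u_t$. By H\"older's inequality and Lemma \ref{lem:key},
\[
\E|u_t|^2_{\alpha-\eps}=\tr(\Lambda^{-2\eps}Q_t)\le(\tr\Lambda^{-\ell})^{1/p'}\|Q_t\|_{(p)}\le Ne^{N/\eps}\cK_\alpha .
\]
This proves \eqref{eq:claim}. It is the only place where the condition on $\tr\Lambda^{-\ell}$ is used.

The difference $u^\delta-u^{\delta'}$ solves \eqref{eq:main} with $f=\Lambda^2(\delta'u^{\delta'}-\delta u^\delta)$ and the other data zero. By \eqref{eq:claim}, $u^\delta$ is Cauchy as $\delta\downarrow0$ in each norm $(\sup_t\E|\cdot|_\beta^2)^{1/2}$. We can pass to the limit in every term of the equation, so the limit is a solution and satisfies \eqref{eq:est}.

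For general data with $\cK_\alpha<\infty$, apply the spectral projection $1_{[1,n]}(\Lambda)$ to the data. By \eqref{eq:est} and linearity, the resulting solutions converge as $n\to\infty$ to a solution satisfying \eqref{eq:est}.

Finally, let $\alpha'<\alpha-1$. Then $u$ is square integrable in $H^{\alpha'+1}$, its drift in $H^{\alpha'-1}$, and its martingale part in $H^{\alpha'}$. By \cite[Theorem 2]{GK82}, such a process is c\`adl\`ag in $H^{\alpha'}$.
\end{proof}

\section{On the $L^2$-Sobolev theory for symmetric systems}\label{sec:sys}

\subsection{Statement of main results}

In this section $H^0=L^2(\R^{d_1};\R^{d_2})$ and $\Lambda=(I-\Delta)^{1/2}$. We consider \eqref{eq:main} with
\[
\cL_t=a^{ij}_t\partial_{ij}+b_t^i\partial_i+c_t,\qquad
\cM^k_t=\sigma^{ik}_t\partial_i+\upsilon^k_t,\qquad
\cB^l_t=\zeta^{il}_t\partial_i+\rho^l_t ,
\]
where every coefficient is a real $d_2\times d_2$ matrix. The measure $\pi$ satisfies Assumption \ref{as:growth}(iii).

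\begin{assumption}\label{as:sys}
\begin{enumerate}[(i)]
\item The coefficients are non-random, Borel in $t$, and infinitely differentiable in $x$. Their derivatives in $x$ of each order $j\ge0$ are bounded by a constant $K_j$. Those of $\sigma^{ik}$ and $\upsilon^k$ are bounded by $K_jc_k$, where $\sum_kc_k^2\le1$.
\item The matrices $a^{ij}\xi_i\xi_j$, $\xi\in\R^{d_1}$, and $\zeta^{il}$ are symmetric. For each $k$, the matrices $\sigma^{ik}_t(x)$ are either all symmetric or all skew-symmetric.
\item One of the following holds for all $t$ and all $v\in H^\infty$:
\begin{enumerate}[(a)]
\item $2(\cL_tv,v)_0+\sum_k|\cM^k_tv|_0^2\le K|v|_0^2$;
\item all $\sigma^{ik}$ are symmetric, and $\cA_t=\cL_t-\frac12\sum_k(\cM_t^k)^2$ satisfies $(\cA_tv,v)_0\le K|v|_0^2$.
\end{enumerate}
\end{enumerate}
\end{assumption}

Only an inequality in $L^2$ is assumed. Case (b) contains \eqref{eq:fried}, with arbitrary $c$ and $\upsilon^k$. It also allows $\cA$ to contain any non-positive symmetric second-order operator, or squares of further operators of the same form as $\cM^k$.

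\begin{theorem}\label{thm:sys}
Let Assumption \ref{as:sys} hold, let $\alpha\in\R$, and let $\cK_\alpha<\infty$. Then \eqref{eq:main} has a unique solution $u$. It is c\`adl\`ag in $H^{\alpha'}$ for every $\alpha'<\alpha-1$, and
\[
\sup_{t\le T}\E|u_t|^2_{\alpha-\eps}\le Ne^{N/\eps}\cK_\alpha,\qquad0<\eps\le1,
\]
with $N$ locally bounded in $\alpha$. In particular, if $\cK_\alpha<\infty$ for all $\alpha$, then $u$ is c\`adl\`ag in every $H^\alpha$ and is infinitely differentiable in $x$.
\end{theorem}

\begin{remark}\label{rem:cons}
Let $f,g,h$ vanish. If $\hat\varphi$ is supported in $|\xi|\le R$, $R\ge e$, then the choice $\eps=(\log R)^{-1/2}$ gives
\[
\E|u_t|_\alpha^2\le Ne^{N\sqrt{\log R}}\,\E|\varphi|_\alpha^2 .
\]
If, in case (b), the operators $\cA$, $\cM^k$ and $\cB^l$ are skew in $L^2$, then $|u_t|_0=|\varphi|_0$ almost surely for every $\varphi\in L^2$. This follows from It\^o's formula for smooth $\varphi$, and then by density.
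\end{remark}

\begin{remark}
Some symmetry of the noise is necessary. On the circle, take $\cM=e^{ix}\partial_x$ and $\cL=\frac12\partial_x^2$, viewed as a real $2\times2$ system. Then (a) holds. For $\varphi=e^{ix}$, the numbers $\E|\hat u_t(n)|^2$, $n\ge1$, are the probabilities of a birth process with rates $n^2$. This process explodes, so $\E\int_0^t|u_s|_1^2ds=\infty$ for every $t>0$. This is a version of Davies' example \cite{Da77}.
\end{remark}

The next theorem concerns the system
\begin{equation}\label{eq:ex}
du=(\cA_t+\tfrac12\cM_t^2)u\,dt+\cM_tu\,dw,\qquad 0\le t\le1,\quad u_0=\varphi,
\end{equation}
with $d_1=3$, $d_2=2$, one Wiener process and non-random $\varphi$. Both $\cA_t$ and $\cM_t$ are first-order operators with symmetric leading coefficients.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(i)]
\item There are a system \eqref{eq:ex} satisfying Assumption \ref{as:sys} and a constant $c>0$ such that, for all small $\eps>0$,
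\[
\sup_{|\varphi|_\eps\le1}\E|u_1|_0^2\ge\exp\Big(\frac{c}{\eps\log(1/\eps)}\Big).
\]
\item There is a system \eqref{eq:ex} satisfying Assumption \ref{as:sys} for which $|u_t|_0=|\varphi|_0$ for all $\varphi\in L^2$, but $\E|u_1|_1^2=\infty$ for some $\varphi\in H^1$.
\item On a suitable probability space there is a system \eqref{eq:ex} with predictable coefficients, otherwise satisfying Assumption \ref{as:sys}, with the following property. It has a solution for each Schwartz function $\varphi$ with bounded spectrum in $x_2$, but the estimate $\E|u_1|_{-s}^2\le N|\varphi|_s^2$ for these solutions fails for all $s\ge0$ and $N$.
\end{enumerate}
In (i) and (ii), all derivatives of the coefficients in $(t,x)$ are bounded.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:sys}}

No power of $\Lambda$ is of trace class on $\R^{d_1}$, so we localize. Write $\langle x\rangle=(1+|x|^2)^{1/2}$, and let
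\[
\omega_y(x)=\langle x-y\rangle^{-d_1},\qquad W=\omega_y\Lambda^\alpha,\qquad\tilde A=WAW^{-1}.
\]
Let $\Psi^m$ be the class of matrix pseudo-differential operators with symbols in $S^m_{1,0}$. We use the composition, adjoint and $L^2$-boundedness theorems for the metric $|dx|^2+\langle\xi\rangle^{-2}|d\xi|^2$; see \cite[Sections 18.5 and 18.6]{Ho85}. The weights $\omega_y$ are temperate for this metric, uniformly in $y$.

By these theorems, if $A\in\Psi^m$ has symbol $a$, then $\tilde A-A\in\Psi^{m-1}$. Modulo $S^{m-2}_{1,0}$, its symbol is the Poisson bracket $-i\{\log(\omega_y\langle\xi\rangle^\alpha),a\}$. The first entry of the bracket is real and scalar. Consequently, for $\varsigma=\pm1$,
\begin{equation}\label{eq:psi}
A^*-\varsigma A\in\Psi^{m-1}\quad\Longrightarrow\quad(\tilde A-A)+\varsigma(\tilde A-A)^*\in\Psi^{m-2}.
\end{equation}
Each seminorm here is bounded by finitely many seminorms of $a$, uniformly in $y$ and locally uniformly in $\alpha$. The same is true with $1$ in place of $\omega_y$.

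\begin{lemma}\label{lem:conj}
For $\delta\in[0,1]$, the conjugates by $W$ of $\cL-\delta\Lambda^2$, $\cM^k$ and $\cB^l$ satisfy Assumptions \ref{as:growth} and \ref{as:sym}$(0)$, uniformly in $y$ and $\delta$ and locally uniformly in $\alpha$. The same holds with $1$ in place of $\omega_y$.
\end{lemma}

\begin{proof}
The orders and sizes are preserved. The principal symbol of $\tilde\cB^l$ is skew-Hermitian, which gives Assumption \ref{as:growth}(ii).

Take $\varsigma_k=-1$ if the $\sigma^{ik}$ are symmetric and $\varsigma_k=1$ otherwise. Let $P^k$ and $V^k$ be as in Assumption \ref{as:sym}$(0)$ for the original operators. Then $V^k$ is multiplication by a smooth matrix of size $c_k$. Inequality \eqref{eq:weak} holds for $\alpha=0$, with $U^k=V^k$ in case (a), and with $U^k=0$ in case (b) by Remark \ref{rem:strat}.

We keep the same $U^k$ after conjugation. Let $\tilde P^k$ and $\tilde V^k$ denote the two parts of $\tilde\cM^k$. By \eqref{eq:psi}, $\tilde P^k-P^k\in\Psi^{-1}$ and $\tilde V^k\in\Psi^0$, both with size $c_k$. Therefore $(P^k+U^k)^*(\tilde P^k-P^k)$ is bounded, and
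\[
|(\tilde P^k+U^k)v|_0^2\le|(P^k+U^k)v|_0^2+Nc_k^2|v|_0^2 .
\]
The operator $A=\cL-\delta\Lambda^2$ has a symmetric principal symbol. By \eqref{eq:psi} with $m=2$ and $\varsigma=1$,
\[
(\tilde Av,v)_0\le(Av,v)_0+N|v|_0^2\le(\cL v,v)_0+N|v|_0^2 .
\]
Adding these bounds proves \eqref{eq:weak} for the conjugated operators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sys}]
Lemma \ref{lem:conj} with weight $1$ shows that Assumption \ref{as:growth} holds and that Assumption \ref{as:sym}$(\beta)$ holds for all $\beta$. The proof of Theorem \ref{thm:abs} therefore applies once \eqref{eq:claim} is established.

Let $u$ be as in \eqref{eq:claim}. We have $W\cB_{t,z}=\tilde\cB_{t,z}W$, and so $We^{\cB_{t,z}}=e^{\tilde\cB_{t,z}}W$. Hence $v=Wu$ solves the conjugated equation with data $W\varphi,Wf,Wg,Wh$. Let $\cK(y)$ be the quantity $\cK_0$ for these data. Since $\omega_0\in L^2$ and $|\nabla\omega_0|\le N\omega_0$,
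\[
\int_{\R^{d_1}}\cK(y)\,dy\le N\cK_\alpha .
\]

The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si05} states that
\[
\|F(x)G(-i\nabla)\|_{(r)}\le|F|_{L^r}|G|_{L^r},\qquad r\ge2,
\]
for scalar functions $F,G$. Take $p'=2d_1/\eps$ and $r=2p'$. Then $\|\Lambda^{-\eps}\omega_y\|_{(2p')}\le N$. Let $Q_t$ be the covariance of $v_t$. By H\"older's inequality and Lemmas \ref{lem:key} and \ref{lem:conj},
\begin{equation}\label{eq:loc}
\E|\omega_y^2\Lambda^\alpha u_t|_{-\eps}^2=\E|\Lambda^{-\eps}\omega_yv_t|_0^2\le\|\Lambda^{-\eps}\omega_y\|_{(2p')}^2\|Q_t\|_{(p)}\le Ne^{N/\eps}\cK(y).
\end{equation}

It remains to integrate in $y$. Put $\phi=\omega_0^2$. For $\psi\in H^0$, Plancherel's theorem in $x$ and $y$ gives, with a constant $c>0$,
\[
\int|\omega_y^2\psi|_{-\eps}^2\,dy=c\iint\langle\xi\rangle^{-2\eps}|\hat\phi(\xi-\xi')|^2|\hat\psi(\xi')|^2\,d\xi\,d\xi'\ge N^{-1}|\psi|_{-\eps}^2 .
\]
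In the last step we used $\langle\xi\rangle\le2\langle\xi'\rangle\langle\xi-\xi'\rangle$ and $\eps\le1$. Taking $\psi=\Lambda^\alpha u_t$ and integrating \eqref{eq:loc} proves \eqref{eq:claim}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

The construction imitates feedback. The variable $x_1$ records the recent increments of $w$. A tiny coefficient, acting at a very high frequency in $x_2$, rotates the solution according to this record. The variable $x_3$ is a parameter.

Let
\[
\sX=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sZ=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Fix a smooth, non-decreasing, non-constant function $\vartheta:\R\to[-\frac12,\frac12]$ whose derivative has compact support. Define the Hermitian matrix
\[
C(\theta)=e^{-i\vartheta(\theta)\sX}\,\sZ\,e^{i\vartheta(\theta)\sX}=\cos(2\vartheta)\,\sZ+i\sin(2\vartheta)\,\sZ\sX,\qquad C^2=I .
\]
Let $\gamma$ be the centred Gaussian law of variance $\frac12$. For $n\ge1$ and $\mu\in\mathbf C$, consider
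\begin{equation}\label{eq:OU}
d\theta_t=-n\theta_t\,dt+\sqrt n\,dw_t,\qquad d\Phi^\mu_t=\mu C(\theta_t)\Phi^\mu_t\circ dw_t,\qquad\Phi^\mu_0=I .
\end{equation}
Here $\theta_0$ has law $\gamma$ and is independent of $w$, so $\theta$ is stationary. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:OU}
There are $\lambda,c>0$ and $\mu_0\in(0,1]$ such that, for all large $n$:
\begin{enumerate}[(i)]
\item $\E|\Phi_1^1e|^2\ge e^{\lambda\sqrt n}$ for some unit vector $e\in\mathbf C^2$;
\item $\E|(\Phi_1^{\mu}-I)e|^2\ge c$ for $\mu=i\mu_0/\sqrt n$ and every unit vector $e\in\mathbf C^2$.
\end{enumerate}
\end{lemma}

\emph{The systems.} Put
\[
\xi_n=n^n,\qquad a_n(t)=e^{n(t-2)},\qquad\theta_n(t,x_1)=-\frac{\sqrt n\,x_1}{a_n(t)},\qquad\Theta_n=\vartheta(\theta_n),
\]
and
\[
\cA_n=\xi_n^{-1}(\partial_t\Theta_n)\sX\partial_2,\qquad
\cM_n=a_n\partial_1-\xi_n^{-1}a_n(\partial_1\Theta_n)\sX\partial_2+\mathcal V_n .
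\]
We take $\mathcal V_n=\sZ$ in (i) and $\mathcal V_n=(x_3-3n)\sZ\partial_2$ in (ii). Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-\frac32,\frac32)$. Define
\[
\cA=\sum_{n\ge2}\chi(x_3-3n)\cA_n,\qquad\cM=\sum_{n\ge2}\chi(x_3-3n)\cM_n .
\]
Each derivative of $\Theta_n$ in $(t,x_1)$ is bounded by $e^{Nn}$, with $N$ depending on its order. Each derivative of $a_n$ is bounded uniformly in $n$. So all derivatives of the coefficients are bounded, and Assumption \ref{as:sys} holds, in case (b). In (ii), $\cA$ and $\cM$ are skew, so the $L^2$-norm is conserved by Remark \ref{rem:cons}.

We use complex data; their real and imaginary parts give real solutions. Take the Fourier transform in $x_2$. For each frequency $\xi$ and each $x_3$, the system becomes a transport equation in $x_1$ with scalar principal part and bounded zero-order terms. It is uniquely solved along characteristics, and its solution depends continuously on $(\xi,x_3)$ in $L^2(\Omega;L^2(\R))$. By concentrating the spectrum of $\varphi$ in $x_2$ at $\xi_n$, we may therefore replace $\partial_2$ by $i\xi_n$ in the lower bounds below.

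Do this for $|x_3-3n|\le1$, and write $u=e^{i\Theta_n\sX}\bar u$. The equation becomes
\[
d\bar u=\big(a_n\partial_1+\mu C(\theta_n)\big)\bar u\circ dw,
\]
where $\mu=1$ in (i) and $\mu=i\xi_n(x_3-3n)$ in (ii). Along the characteristic $X_t=x_1-\int_0^ta_n\,dw$, the process $\theta_n(t,X_t)$ solves the first equation in \eqref{eq:OU}. Hence $\bar u_t(X_t)=\Phi^\mu_t\bar u_0(x_1)$.

Choose $\bar u_0=\psi e$, where $e$ is a unit vector, $\psi\ge0$, and $\psi^2dx_1$ is the Gaussian law that $\theta_n(0,\cdot)$ maps to $\gamma$. The corresponding initial value $\phi_n=e^{i\Theta_n(0,\cdot)\sX}\psi e$ satisfies
\[
|\phi_n|_{L^2(\R)}=1,\qquad|\phi_n'|_{L^2(\R)}\le N\sqrt n\,e^{2n}\le N\xi_n .
\]
Let $u^\mu$ be the solution with this initial value. Since $x_1\mapsto X_1$ is a translation,
\begin{equation}\label{eq:red}
\E|u_1^\mu|^2_{L^2(\R)}=\E|\Phi_1^\mu e|^2,\qquad\E|u_1^\mu-u_1^0|^2_{L^2(\R)}=\E|(\Phi_1^\mu-I)e|^2 .
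\end{equation}

\emph{Proof of (i).} Use the profile $\phi_n(x_1)\chi(2(x_3-3n))$ at frequency $\xi_n$. The data satisfy $|\varphi|_0\le N$ and $|\varphi|_1\le N\xi_n$, so $|\varphi|_\eps^2\le N\xi_n^{2\eps}$. By \eqref{eq:red} and Lemma \ref{lem:OU}(i),
\[
\sup_{|\varphi|_\eps\le1}\E|u_1|_0^2\ge N^{-1}\exp\big(\lambda\sqrt n-2\eps n\log n\big)
\]
for all large $n$. Let $n$ be the integer part of $\big(\lambda/(16\eps\log(1/\eps))\big)^2$. For small $\eps$ we have $2\eps n\log n\le\lambda\sqrt n/4$, and the assertion follows.

\emph{Proof of (ii).} Use the profile $\phi_n(x_1)\chi(\xi_n(x_3-3n))$ at frequency $\xi_n$. Then $|\varphi|_1^2\le N\xi_n$. Compare the solution at $x_3=3n$ and at $x_3=3n+\Delta_n$, where $\Delta_n=\mu_0/(\xi_n\sqrt n)$. The cut-off equals $1$ at both points, and the corresponding values of $\mu$ are $0$ and $i\mu_0/\sqrt n$. By the Cauchy--Schwarz inequality, \eqref{eq:red} and Lemma \ref{lem:OU}(ii), $\E|\partial_3u_1|_0^2\ge c/\Delta_n\ge c\,\xi_n\sqrt n$. Thus
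\[
\sup_{|\varphi|_1\le1}\E|u_1|_1^2\ge N^{-1}\sqrt n
\]
for all large $n$, and the supremum is infinite. The map $\varphi\mapsto u_1$ is continuous from $L^2$ to $L^2(\Omega;L^2)$. By the closed graph theorem, it cannot map all of $H^1$ into $L^2(\Omega;H^1)$.

\emph{Proof of (iii).} Now put the process \eqref{eq:OU} directly into the coefficients, with $\theta_0$ measurable with respect to $\mathcal F_0$:
\[
\cM_n=n^{-1/2}\vartheta'(\theta_t)\sX\partial_2+\sZ,\qquad
\cA_n=\big(\tfrac12\vartheta''(\theta_t)-\theta_t\vartheta'(\theta_t)\big)\sX\partial_2 .
\]
These coefficients are predictable and uniformly bounded. Sum over $n$ with the same cut-offs as before. On functions whose spectrum in $x_2$ lies in a fixed bounded set, the operators are bounded, so \eqref{eq:ex} is uniquely solvable there.

At frequency $n$, and for $|x_3-3n|\le1$, It\^o's formula shows that the solution is
\[
u_t=e^{i\vartheta(\theta_t)\sX}\,\Phi^1_t\,e^{-i\vartheta(\theta_0)\sX}u_0 .
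\]
The outer factors are unitary. By Lemma \ref{lem:OU}(i), $\E|u_1|^2\ge\frac12e^{\lambda\sqrt n}$ when $u_0$ is one of the two standard basis vectors. Multiply this vector by a fixed profile in $(x_1,x_3-3n)$ and concentrate the spectrum in $x_2$ at $n$. Then $\E|u_1|_{-s}^2/|\varphi|_s^2\ge N^{-1}n^{-4s}e^{\lambda\sqrt n}$, which is unbounded in $n$. \qed

\subsection{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:OU}]
In It\^o form,
\begin{equation}\label{eq:ito}
d\Phi=\mu C(\theta_t)\Phi\,dw+\tfrac12\big(\mu\sqrt n\,C'(\theta_t)+\mu^2\big)\Phi\,dt .
\end{equation}
The matrix $\bar C=\frac12\int C'd\gamma$ is Hermitian and has trace zero. It is not zero, since its component along $i\sZ\sX$ is $\int\vartheta'\cos(2\vartheta)\,d\gamma>0$. Hence $\bar C^2=\lambda^2I$ for some $\lambda>0$.

(i) Let $\mu=1$, let $e_+$ be a unit vector with $\bar Ce_+=\lambda e_+$, and put
\[
m_t(\theta)=\E[\Phi_t^*\mid\theta_0=\theta]\,e_+ .
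\]
This function is smooth with bounded derivatives in $\theta$. By the Markov property and \eqref{eq:ito},
\[
\partial_tm=n\big(\tfrac12m''-\theta m'\big)+\sqrt n\,Cm'+\tfrac12\big(\sqrt n\,C'+1\big)m .
\]
Let $\bar m=\int m\,d\gamma$, $m^\perp=m-\bar m$ and $J=|m'|_{L^2(\gamma)}$. The Gaussian Poincar\'e inequality gives $|m^\perp|_{L^2(\gamma)}\le J$. Integrating the equation against $\gamma$, and against $m^\perp\gamma$, we obtain
\begin{gather*}
\Big|\frac{d\bar m}{dt}-\sqrt n\,\bar C\bar m\Big|\le\tfrac12|\bar m|+N\sqrt n\,J,\\
\frac d{dt}|m^\perp|^2_{L^2(\gamma)}\le-nJ^2+N\sqrt n\,J(J+|\bar m|).
\end{gather*}
Set $F=\lambda^{-1}(\bar C\bar m,\bar m)-|m^\perp|^2_{L^2(\gamma)}$. Then $F\le|\bar m|^2$ and $F(0)=1$. For large $n$, Young's inequality gives
\[
\dot F\ge(2\lambda\sqrt n-1)|\bar m|^2+nJ^2-N\sqrt n\,J(J+|\bar m|)\ge\lambda\sqrt n\,|\bar m|^2\ge\lambda\sqrt n\,F .
\]
Thus $|(\E\Phi_1)^*e_+|^2=|\bar m_1|^2\ge e^{\lambda\sqrt n}$. The matrix $\E\Phi_1$ therefore has norm at least $e^{\lambda\sqrt n/2}$, and (i) follows from Jensen's inequality.

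(ii) Let $\mu=i\mu_0/\sqrt n$ with $0<\mu_0\le1$. Then $\Phi_t$ is unitary, and \eqref{eq:ito} gives $\E\|\Phi_t-I\|^2\le N\mu_0^2$ for $t\le1$, uniformly in $n$. Take expectations in \eqref{eq:ito} and use the stationarity of $\theta$. This gives
\[
\|\E\Phi_1-I-i\mu_0\bar C\|\le N\mu_0^2 .
\]
For sufficiently small $\mu_0$, we conclude that $|(\E\Phi_1-I)e|\ge\lambda\mu_0/2$ for every unit vector $e$. Jensen's inequality finishes the proof.
\end{proof}

\end{document}
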